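\documentclass[10pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\bu}{\bullet}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ph}{\varphi}
\newcommand{\ps}{\psi}
\newcommand{\st}{{\ast}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\DR}{\mathrm{dR}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\curl}{\operatorname{curl}}
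\newcommand{\dive}{\operatorname{div}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\LB}{\mathcal L_B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\bz}{\bar\zeta}

\begin{document}

\title{The $\mathcal L_B$-cohomology of $\G$-structures with torsion \\ and `almost' formality for generic coclosed structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Karigiannis, and Tsang computed the $\LB$-cohomology $H^{\bu}_{\ph}$ of a compact torsion-free $\G$~manifold. We extend their theorem to $\G$-structures with torsion. For every $\G$-structure on a compact manifold, $H^k_{\ph}$ is finite-dimensional exactly when $k \neq 3,4$, and Poincar\'e duality holds. If $b^1 = 0$, then their entire theorem, including the comparison with de Rham cohomology and the `almost formal' model, holds for an open and dense set of coclosed $\G$-structures. Such structures exist on every compact spin $7$-manifold with $b^1 = 0$. None of the three conditions `generic', `coclosed', and $b^1 = 0$ can be omitted. The proof establishes a hard Lefschetz theorem for exact forms by a second variation argument. We also compute the finite-dimensional groups $H^k_{\ph}$ for all nearly parallel $\G$-structures.
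\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $M$ be a compact connected $7$-manifold with a $\G$-structure $\ph$, and let $\ps = \st \ph$ be the dual $4$-form. The structure is \emph{closed} if $\dd \ph = 0$, \emph{coclosed} if $\dd \ps = 0$, and \emph{torsion-free} if it is both. Its cross product is a vector-valued $2$-form $B$. This determines an algebraic derivation $\iota_B$ of the algebra $\Omega^{\bu}$ of forms, and a derivation $\LB = \iota_B \dd + \dd \iota_B$ of degree $2$. The \emph{$\LB$-cohomology} is
\begin{equation*}
H^k_{\ph} = \frac{(\ker \LB)^k}{(\ker \LB)^k \cap (\im \LB)^k}.
\end{equation*}
Since $\LB$ commutes with $\dd$, there are morphisms of differential graded algebras
\begin{equation} \label{eq:zigzag}
(\Omega^{\bu}, \dd) \hookleftarrow (\ker \LB, \dd) \twoheadrightarrow (H^{\bu}_{\ph}, \dd).
\end{equation}

For torsion-free $\ph$, these objects were introduced by Verbitsky~\cite{Verbitsky}. The main theorem of Chan--Karigiannis--Tsang~\cite{CKT}, who also repaired gaps in~\cite{Verbitsky}, says that in this case $H^k_{\ph} \cong H^k_{\DR}$ for $k \neq 3,4$, that $H^3_{\ph}$ and $H^4_{\ph}$ are infinite-dimensional, that harmonic forms inject into $H^{\bu}_{\ph}$, and that $H^k_{\ph} \cong H^{7-k}_{\ph}$. Moreover, both maps in~\eqref{eq:zigzag} are quasi-isomorphisms, and $\dd$ vanishes on $H^k_{\ph}$ for $k \neq 3$. Thus $M$ is `almost formal'. The analogous cohomology defined by a parallel form of even degree is due to Kawai--L\^e--Schwachh\"ofer~\cite{KLS}. All of this work depends on K\"ahler-type identities that require the form to be parallel.

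The definitions make sense for every $\G$-structure, and we ask how much of the theorem survives. One part needs no hypothesis at all.

{\bf Theorem~\ref{thm:duality}.} {\em For every $\G$-structure on $M$, the space $H^k_{\ph}$ is finite-dimensional for $k \neq 3,4$ and infinite-dimensional for $k = 3,4$. Integration defines a nondegenerate pairing $H^k_{\ph} \times H^{7-k}_{\ph} \to \R$. The Hodge star, followed by orthogonal projection onto $\ker \LB$, induces isomorphisms $H^k_{\ph} \cong H^{7-k}_{\ph}$.}

Our main result is that, when $b^1_M = 0$, the rest of the theory holds generically under the single equation $\dd \ps = 0$. Here $\cH^k$ is the space of harmonic $k$-forms.

{\bf Theorem~\ref{thm:main}.} {\em Let $M$ be a compact connected spin $7$-manifold with $b^1_M = 0$. There is an open and dense set of coclosed $\G$-structures on $M$, containing every torsion-free structure and meeting every homotopy class of $\G$-structures, for which the following hold.
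\begin{itemize} \setlength\itemsep{-1mm}
\item There is a canonical injection $\cH^k \hookrightarrow H^k_{\ph}$ in each degree.
\item It is bijective for $k \neq 3,4$, while $H^3_{\ph}$ and $H^4_{\ph}$ have infinite dimension.
\item The projected Hodge star identifies $H^k_{\ph}$ with $H^{7-k}_{\ph}$.
\item The maps~\eqref{eq:zigzag} are quasi-isomorphisms, and $\dd = 0$ on $H^k_{\ph}$ for $k \neq 3$.
\end{itemize}
}

The open set is explicit. It consists of the coclosed structures for which $\LB$ is injective on exact $3$-forms and $\LB^2$ is injective on exact $2$-forms. We call this the \emph{Lefschetz condition}. Theorem~\ref{thm:criterion} uses it to characterize, for any torsion and any $b^1_M$, the $\G$-structures to which the theory of~\cite{CKT} extends.

Each hypothesis of Theorem~\ref{thm:main} is needed, and we compute what happens without it.
\begin{itemize} \setlength\itemsep{-1mm}
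\item For a generic $\G$-structure, and for a generic closed one, $H^k_{\ph} = 0$ for $k = 1,2,5,6$ (Theorem~\ref{thm:generic}).
\item For a generic coclosed structure with $b^1_M$ arbitrary, $H^1_{\ph} = 0$ and $H^2_{\ph}$ is the kernel of multiplication by $[\ps]$ on $H^2_{\DR}$ (Theorem~\ref{thm:generic}). On $S^1 \times S^6$ the comparison with de Rham cohomology fails for every $\G$-structure (Theorem~\ref{thm:obstruction}).
\item If $\dd \ph = \tau \ps$ with $\tau$ a nonzero constant, then $H^2_{\ph} \cong H^2_{\DR} \oplus \aut(\ph) \oplus \ker (\curl - \frac{5}{2} \tau)$ (Theorem~\ref{thm:nearly}). So the comparison fails for the standard coclosed structure on $S^7$.
\end{itemize}

The topological side of~\cite{CKT} has been clarified by later work. Crowley--Nordstr\"om~\cite{CN2} and Fiorenza--Kawai--L\^e--Schwachh\"ofer~\cite{FKLS} showed by algebraic methods that a compact oriented $7$-manifold with $b^1 = 0$ always has some almost formal model. Mart\'in-Merch\'an~\cite{MM} found a non-formal compact manifold with holonomy $\G$. These papers do not treat $H^{\bu}_{\ph}$ in the presence of torsion, and we know of no earlier results on it in that setting.

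The main step is the density of the Lefschetz condition. We work at a structure where the dimension of a kernel is locally minimal, as in the study of generic Dirac operators~\cite{Maier}. The quadratic forms involved are indefinite, and we must use their second variation. This is a pseudodifferential quadratic form in the perturbation, and we evaluate its principal symbol in a well-chosen complex null direction. The use of high-frequency perturbations in genericity problems goes back at least to Henry~\cite{Henry}. The existence of coclosed structures is the h-principle of Crowley--Nordstr\"om~\cite{CN1}. In degree $2$ we represent classes by curvatures of abelian instantons, whose existence on coclosed and nearly parallel structures was studied by Ball--Oliveira~\cite{BO}.

{\bf Organization of the paper.} Section~\ref{sec:derivation} collects the properties of $\iota_B$ and $\LB$ that hold for all $\G$-structures, and ends with the pointwise calculations behind the density theorem. Section~\ref{sec:cohom} computes the cohomology and concludes with Theorem~\ref{thm:main}. Section~\ref{sec:formality} discusses almost formality and the case $b^1_M > 0$.

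\begin{rmk}
The manifold $M$ is always compact, connected, and without boundary. No condition on the torsion is imposed unless it is stated.
\end{rmk}

{\bf Notation and conventions.} We use the orientation convention of~\cite{Bryant, Joyce}. It is opposite to that of~\cite{CKT}, which changes the signs of $\st$ and $\ps$ but does not affect $B$. Vector fields and $1$-forms are identified by the metric. Spaces of $\G$-structures carry the $C^{\infty}$ topology, and `generic' means belonging to an open and dense set. We write $\cE^k$ for the space of exact $k$-forms, and
\begin{equation*}
\cK^k = (\ker \LB)^k, \qquad \cI^k = \LB \Omega^{k-2}, \qquad \cJ^k = \cK^k \cap \cI^k, \qquad \text{so that} \quad H^k_{\ph} = \cK^k / \cJ^k.
\end{equation*}

We use the calculus of classical pseudodifferential operators~\cite{Shubin}. Principal symbols $\sigma(\cdot)$ are evaluated at unit covectors $\xi$. If $A$ is self-adjoint and elliptic, then $A^{-1}$ denotes the operator that inverts $A$ on $(\ker A)^{\perp}$ and vanishes on $\ker A$. It is pseudodifferential, with symbol $\sigma(A)^{-1}$. For example, the orthogonal projection $\Pi = \dd \dd^* \Delta^{-1}$ onto $\cE^k$ has order $0$, and its symbol is the orthogonal projection onto $\xi \wedge \Lambda^{k-1}$.

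\begin{lemma} \label{lemma:analysis}
The following two standard facts will be used in Section~\ref{sec:cohom}.
\begin{enumerate}[(i)]
\item Let $F_t$ be operators of a fixed order with injective symbols, depending continuously on a parameter as maps of Sobolev spaces. Then $\dim \ker F_t$ is upper semicontinuous. If $F_t$ is smooth in $t \in \R$ and $\dim \ker F_t$ is constant, then each $u \in \ker F_0$ extends to a curve $u_t \in \ker F_t$, smooth for small $t$ in any fixed Sobolev space, with $u_t - u \perp \ker F_0$.
\item Let $S$ be a real pseudodifferential operator on $\Omega^k$ with $\langle S \chi, \chi \rangle_{L^2} = 0$ for all $\chi \in \cE^k$. Then $\sigma(S) + \sigma(S)^*$ vanishes as a Hermitian form on $(\xi \wedge \Lambda^{k-1}) \otimes \C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $V$ be the $L^2$-orthogonal complement of $\ker F_0$ in the Sobolev space. Then $F_0|_V$ has a bounded left inverse $G_0$, and $G_t = (G_0 F_t|_V)^{-1} G_0$ is a left inverse of $F_t|_V$ for $t$ near $0$. So the projection $\ker F_t \to \ker F_0$ is injective. If it is bijective, its inverse is $u \mapsto u - G_t F_t u$.

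(ii) Polarization gives $\Pi (S + S^*) \Pi = 0$. Now take principal symbols.
\end{proof}

\section{The derivation $\mathcal L_B$ of an arbitrary $\G$-structure} \label{sec:derivation}

\subsection{$\G$-structures and the algebraic derivation $\iota_B$} \label{sec:forms}

Let $\xi$ be a unit covector at a point of $M$, and let $W$ be its orthogonal complement in the cotangent space. Since $\G$ acts transitively on the unit sphere, there is an orthonormal coframe with $e^1 = \xi$ such that, with $\zeta_j = e^{2j} + i e^{2j+1}$,
\begin{equation} \label{eq:frame}
\ph = \xi \wedge \omega + \operatorname{Re} \Upsilon, \qquad \ps = \tfrac{1}{2} \omega^2 - \xi \wedge \operatorname{Im} \Upsilon, \qquad \omega = \tfrac{i}{2} \sum_{j=1}^3 \zeta_j \wedge \bz_j, \qquad \Upsilon = \zeta_1 \wedge \zeta_2 \wedge \zeta_3.
\end{equation}
We call such a coframe \emph{adapted}. Note that $\omega = \xi \hk \ph$ and $\xi \wedge \omega^3 = 6 \, \vol$. We write $a_W$ for the component of a form $a$ in $\Lambda^{\bu} W$, that is, its reduction modulo $\xi$.

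Multiplication by $\omega^j$ is an isomorphism $\Lambda^{3-j} W \to \Lambda^{3+j} W$. The space $\Lambda^3 W$ is the orthogonal sum of $\omega \wedge W$ and the $14$-dimensional space of \emph{primitive} forms, which are those annihilated by $\omega$.

We use the usual decompositions $\Lambda^2 = \Lambda^2_7 \oplus \Lambda^2_{14}$ and $\Lambda^3 = \Lambda^3_1 \oplus \Lambda^3_7 \oplus \Lambda^3_{27}$, their Hodge duals, and the projections $\pi_l$. The summands remain irreducible after complexification. We have $\Lambda^2_7 = \{ X \hk \ph \}$, $\Lambda^3_7 = \{ X \hk \ps \}$, $\Lambda^5_7 = \{ X \wedge \ps \}$, and
\begin{equation} \label{eq:identities}
\begin{gathered}
(X \hk \ph) \wedge \ps = 3 \st X, \qquad (X \hk \ph) \wedge \ph = 2 X \wedge \ps, \qquad (X \hk \ps) \wedge \ph = 4 \st X, \\
\beta \in \Lambda^2_{14} \iff \beta \wedge \ps = 0 \iff \beta \wedge \ph = - \st \beta.
\end{gathered}
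\end{equation}
For a $2$-tensor $h$ and a form $a$, put $\ell_a h = \sum h_{ij} \, e^i \wedge (e_j \hk a)$. Then $\ell_{\ph}$ is injective on symmetric tensors, and $\ell_{\ps}$ maps the trace-free symmetric tensors isomorphically onto $\Lambda^4_{27}$. See~\cite{Bryant} and~\cite[Section 2.1]{CKT}.

The operator $\iota_B$ is the odd derivation that vanishes on functions and sends a $1$-form $X$ to $X \hk \ph$. In an adapted coframe, for each cyclic permutation $(j,k,l)$ of $(1,2,3)$,
\begin{equation} \label{eq:iotaframe}
\iota_B \xi = \omega, \qquad \iota_B \zeta_j = i \xi \wedge \zeta_j + \bz_k \wedge \bz_l, \qquad \iota_B \bz_j = - i \xi \wedge \bz_j + \zeta_k \wedge \zeta_l.
\end{equation}
In particular, for any form $a$,
\begin{equation} \label{eq:iotaxi}
\big( \iota_B (\xi \wedge a) \big)_W = \omega \wedge a_W.
\end{equation}
The action of $\iota_B$ on the irreducible summands is computed, for any $\G$-structure, in~\cite[Section 2.3]{CKT}. In our convention it gives
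\begin{equation} \label{eq:iotatypes}
\begin{gathered}
\iota_B (X \hk \ph) = - 3 X \hk \ps, \qquad \iota_B \Lambda^2_{14} = 0, \qquad \iota_B|_{\Lambda^3} = \st (6 \pi_1 + 3 \pi_7 - \pi_{27}), \\
\iota_B \Lambda^4 \subseteq \Lambda^5_7, \qquad \iota_B \Lambda^6 = 0.
\end{gathered}
\end{equation}

\subsection{The derivation $\mathcal L_B$ and its symbol} \label{sec:symbol}

On closed forms $\LB = \dd \iota_B$, so $\LB$ maps closed forms to exact forms. Because $\iota_B$ vanishes on $6$-forms, $\LB$ maps every $5$-form to an exact form. The Leibniz rule therefore gives
\begin{equation} \label{eq:parts}
\int_M \LB a \wedge b = - \int_M a \wedge \LB b \qquad \text{whenever } \deg a + \deg b = 5.
\end{equation}
Equivalently, $(\cI^k)^{\perp} = \st \cK^{7-k}$, where orthogonal complements are taken among smooth forms.

\begin{lemma} \label{lemma:projections}
There are pseudodifferential orthogonal projections $P$ and $Q$ of $\Omega^k$ onto $\cK^k$ and $\cI^k$. They have order $0$, and their symbols are the orthogonal projections onto $\ker (\omega \wedge \cdot)$ and $\omega \wedge \Lambda^{k-2}$. The space $\cK^k$ is finite-dimensional for $k \leq 2$.
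\end{lemma}
\begin{proof}
We have $\LB (f a) - f \LB a = (\dd f \hk \ph) \wedge a$, so the symbol of $\LB$ is $i \omega \wedge \cdot$. On $\Lambda^k = \Lambda^k W \oplus (\xi \wedge \Lambda^{k-1} W)$ it is injective for $k \leq 2$ and surjective for $k \geq 3$. Thus $\LB^* \LB$ is elliptic on $\Omega^k$ for $k \leq 2$, and $\LB \LB^*$ is elliptic on $\Omega^k$ for $k \geq 5$. It follows that $P$ has finite rank for $k \leq 2$, and that $P = 1 - \LB^* (\LB \LB^*)^{-1} \LB$ for $k \geq 3$. Likewise $Q = \LB (\LB^* \LB)^{-1} \LB^*$ for $k \leq 4$, while for $k \geq 5$ the operator $1 - Q$ is the projection onto the finite-dimensional space $\ker \LB^*$.
\end{proof}

\begin{lemma} \label{lemma:low}
The following hold.
\begin{enumerate}[(i)] \setlength\itemsep{-1mm}
\item $\cK^0 = \R$, and $H^k_{\ph} = \cK^k$ for $k \leq 2$.
\item If $\alpha \in \cK^1$ is closed and nonzero, then $\iota_B \alpha$ is closed and $[\alpha] [\iota_B \alpha]^3 \neq 0$ in $H^7_{\DR}$.
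\item $\LB$ is injective on $\cE^1$ and maps $\cE^5$ onto $\cE^7$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The scalar operator $f \mapsto \st (\ph \wedge \LB^2 f)$ annihilates constants and has second order symbol $-\st (\ph \wedge \omega^2) = -6$. By the strong maximum principle, $\LB^2 f = 0$ forces $f$ to be constant. Hence $\cK^0 = \R$ and $\cJ^2 = 0$. The spaces $\cJ^0$ and $\cJ^1$ vanish for degree reasons.

(ii) We have $\dd \iota_B \alpha = \LB \alpha = 0$ and $\alpha \wedge (\iota_B \alpha)^3 = 6 |\alpha|^4 \vol$.

(iii) Injectivity follows from (ii). The operator $\dd \LB : \Omega^4 \to \Omega^7$ has surjective symbol, so by~\eqref{eq:parts} its image is the annihilator of $\{ f : \LB \dd f = 0 \} = \R$. This annihilator is $\cE^7$.
\end{proof}

\subsection{The dependence of $\iota_B$ on the $\G$-structure} \label{sec:variation}

This section is linear algebra at a single point. Once an orientation is fixed, the map $\ph \mapsto \ps$ is a diffeomorphism between open orbits of $\mathrm{GL}_+(7, \R)$, so a $\G$-structure may be varied through either form. For $\chi \in \Lambda^4$, let $\iota'_{\chi}$ and $\iota''_{\chi}$ be the first and second derivatives at $t = 0$ of the operator $\iota_B$ of the structure with $4$-form $\ps + t \chi$. For $\rho \in \Lambda^3$, define $\iota'_{\rho}$ in the same way using the $3$-form $\ph + t \rho$. These are odd derivations. They depend polynomially on $\chi$ or $\rho$, so they are also defined for complex $\chi$ and $\rho$.

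If $a \in \mathrm{GL}_+(7, \R)$ acts on forms, then the structure $(a \ph, a \ps)$ has operator $a \iota_B a^{-1}$. Since $\iota_B$ is a real-analytic function of $\ph$, and of $\ps$, this identity persists for complex $a$ near the identity. We use it to compute derivatives in complex directions.

\begin{prop} \label{prop:pointwise}
Let $u$ be a real form. In each statement, the hypothesis is assumed for all unit covectors $\xi$ and all $\chi, \chi_1, \chi_2 \in \xi \wedge \Lambda^3$.
\begin{enumerate}[(i)]
\item If $u \in \Lambda^1$ and $(\iota'_{\chi} u)_W \in \R \omega$, then $u = 0$.
\item Let $u \in \Lambda^2$, and let $m(\chi)$ be the primitive part of $(\iota'_{\chi} u)_W$. If $m(\chi_1) \wedge m(\chi_2) = 0$, then $u \in \Lambda^2_{14}$.
\item Let $u \in \Lambda^3$, and define $s(\chi) \in \Lambda^2 W$ by $\omega \wedge s(\chi) = - (\iota'_{\chi} u)_W$. If $u \wedge \iota''_{\chi} u = 2 \xi \wedge \omega \wedge s(\chi)^2$, then $\pi_{27} u = 0$.
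\end{enumerate}
\end{prop}
\begin{proof}
The hypotheses extend to complex $\chi, \chi_1, \chi_2$. We omit wedge symbols between $1$-forms. Fix an adapted coframe and put
\begin{equation*}
(p_1, p_2, p_3) = (\bz_1, \zeta_2, \zeta_3), \qquad (q_1, q_2, q_3) = (-\zeta_1, \bz_2, \bz_3), \qquad y = p_1 p_2 p_3, \qquad \varpi = \sum_j p_j q_j.
\end{equation*}
Then $\omega = \frac{i}{2} \varpi$, the form $y$ is primitive, and $y \wedge \bar y \neq 0$.

Let $a_t$ send $\zeta_1$ to $\zeta_1 + t \bz_1$ and fix the other six elements of the basis $\xi, \zeta_j, \bz_j$. It fixes $\omega$ and $\bar \Upsilon$, and $a_t \Upsilon = \Upsilon + t y$. Hence
\begin{equation*}
a_t \ps = \ps + t \chi_0, \qquad \text{where} \quad \chi_0 = \tfrac{i}{2} \xi \wedge y = \tfrac{1}{2} \ell_{\ps} (\bz_1 \otimes \bz_1).
\end{equation*}
The tensor $\bz_1 \otimes \bz_1$ is symmetric and trace-free, so $\chi_0 \in \Lambda^4_{27} \otimes \C$. By~\eqref{eq:iotaframe}, the derivation $a_t \iota_B a_t^{-1} - \iota_B$ annihilates $\xi, p_1, p_2, p_3$, and acts on the remaining generators by
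\begin{equation*}
q_1 \mapsto t (p_2 p_3 - 2 i \, \xi p_1), \qquad q_2 \mapsto t \, p_3 p_1, \qquad q_3 \mapsto t \, p_1 p_2.
\end{equation*}
This is linear in $t$, so $\iota''_{\chi_0} = 0$. Also $(\iota'_{\chi_0} u)_W = D u_W$, where $D$ is the odd derivation with $D p_j = 0$ and $D q_j = p_k p_l$ for $(j,k,l)$ cyclic.

(i) A combination of the forms $p_k p_l$ is a multiple of $\varpi$ only if it is zero. So $u_W$ has no $q_j$ components, and since it is real, it vanishes. As $\xi$ is arbitrary, $u = 0$.

(ii) For all indices $r, n$ and all cyclic $(j,k,l)$ we have
\begin{equation*}
D (p_r p_n) = 0, \qquad D (p_r q_n) = - \delta_{rn} \, y, \qquad D (q_j q_k) = - \varpi \wedge p_l.
\end{equation*}
The coefficients of $p_1 q_1$, $p_2 q_2$, $p_3 q_3$ in $u$ add up to $\frac{i}{2} \langle u, \omega \rangle$. Thus $m(\chi_0) = - \frac{i}{2} \langle u, \omega \rangle y$, and $m(\bar \chi_0)$ is its conjugate. The hypothesis gives $\langle u, \omega \rangle^2 \, y \wedge \bar y = 0$. So $u$ is orthogonal to $\xi \hk \ph$ for every $\xi$, that is, $u \in \Lambda^2_{14}$.

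(iii) Let $c$ be the coefficient of $q_1 q_2 q_3$ in $u$. We have $D (q_1 q_2 q_3) = - \frac{1}{2} \varpi^2$. A cubic monomial with exactly two factors $q_j$ is sent by $D$ into the span of the forms $y \wedge q_j = \varpi \wedge p_k p_l$, and one with fewer is sent to zero. Hence
\begin{equation*}
D u_W = \varpi \wedge (- \tfrac{c}{2} \varpi + \eta), \qquad s(\chi_0) = - i c \, \varpi + 2 i \eta,
\end{equation*}
where $\eta$ is a combination of the $p_k p_l$. Any product of four of the $p_j$ vanishes, so $\eta^2 = 0$ and $\eta \wedge \varpi^2 = 0$. Therefore $\omega \wedge s(\chi_0)^2 = - \frac{i}{2} c^2 \varpi^3$. Since $\iota''_{\chi_0} = 0$, the hypothesis forces $c = 0$, which says that $u \wedge \chi_0 = 0$.

As the adapted coframe varies, the forms $\chi_0$ span a nonzero $\G$-invariant subspace of the irreducible representation $\Lambda^4_{27} \otimes \C$. Thus $u \wedge \Lambda^4_{27} = 0$, and so $\pi_{27} u = 0$.
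\end{proof}

\begin{prop} \label{prop:pointwise2}
Let $u \in \Lambda^k$ with $k = 1$ or $2$. If $(\iota'_{\rho} u)_W \in \omega \wedge \Lambda^{k-1} W$ for all unit covectors $\xi$ and all $\rho \in \xi \wedge \Lambda^2$, then $u = 0$.
\end{prop}
\begin{proof}
The complex forms satisfying the hypothesis make up a $\G$-invariant subspace. It is enough to find a form violating it in each of the complexifications of $\Lambda^1$, $\Lambda^2_7$, and $\Lambda^2_{14}$.

Let $a_t$ send $\zeta_1$ to $\zeta_1 + t \zeta_2$ and fix the other six basis elements. Then $a_t \ph = \ph + t \rho$ with $\rho = \frac{i}{2} \xi \zeta_2 \bz_1$. By~\eqref{eq:iotaframe},
\begin{equation*}
\iota'_{\rho} \xi = \tfrac{i}{2} \zeta_2 \bz_1, \qquad \iota'_{\rho} \zeta_1 = - \bz_3 \bz_1, \qquad \iota'_{\rho} \bz_2 = \zeta_3 \zeta_2,
\end{equation*}
and the other generators are annihilated. The first of these is not a multiple of $\omega$. The forms $\iota_B \zeta_3 = i \xi \zeta_3 + \bz_1 \bz_2$ and $\zeta_1 \bz_2$ have types $7$ and $14$. They are sent to $\frac{3}{2} \bz_1 \zeta_2 \zeta_3$ and $\Upsilon - \bar \Upsilon$, which are nonzero and primitive.
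\end{proof}

\section{The $\mathcal L_B$-cohomology in the presence of torsion} \label{sec:cohom}

We first prove the results that hold for all $\G$-structures. We then isolate the condition under which $H^{\bu}_{\ph}$ can be compared with de Rham cohomology, and prove that it is generic.

\subsection{Finiteness and duality} \label{sec:duality}

\begin{thm} \label{thm:duality}
For every $\G$-structure on $M$, the space $H^k_{\ph}$ is finite-dimensional for $k \neq 3,4$ and infinite-dimensional for $k = 3,4$. Integration defines a nondegenerate pairing $H^k_{\ph} \times H^{7-k}_{\ph} \to \R$. The Hodge star, followed by orthogonal projection onto $\ker \LB$, induces isomorphisms $H^k_{\ph} \cong H^{7-k}_{\ph}$.
\end{thm}
\begin{proof}
The pairing $\int_M a \wedge b$ descends to $H^{\bu}_{\ph}$ by~\eqref{eq:parts}. From $(\cI^k)^{\perp} = \st \cK^{7-k}$ and Lemma~\ref{lemma:projections} we get
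\begin{equation} \label{eq:PQ}
\st P \st = 1 - Q.
\end{equation}
Thus $P \st a = 0$ if and only if $a \in \cI^k$, and $\Theta_k [a] = [P \st a]$ is a well-defined map $H^k_{\ph} \to H^{7-k}_{\ph}$. If $[a] \neq 0$, then
\begin{equation*}
\int_M a \wedge P \st a = \| P \st a \|^2 > 0.
\end{equation*}
So the pairing is nondegenerate and every $\Theta_k$ is injective. For $k \leq 2$ the space $H^k_{\ph}$ is finite-dimensional. Hence so is $H^{7-k}_{\ph}$, and $\Theta_k$ and $\Theta_{7-k}$ are bijective.

It remains to treat $k = 3,4$. On $\Omega^3$, the symbol of $P$ projects onto the primitive forms in $\Lambda^3 W$. It is nonzero, so $P$ is not compact and $\cK^3$ is infinite-dimensional. The symbol of $Q$ projects onto $\omega \wedge \Lambda^1$, which is orthogonal to the primitive forms. Thus $PQP$ has order $-1$, and $1 - PQP$ is self-adjoint and elliptic. Since $P$ and $Q$ are orthogonal projections, its kernel is $\cK^3 \cap \cI^3 = \cJ^3$. So $\cJ^3$ is finite-dimensional and $H^3_{\ph}$ is infinite-dimensional.

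Given $a \in \cK^3$, ellipticity lets us write $a = (1 - PQP) b + c$ with $c \in \cJ^3$. Then $b = a - c + PQPb$ lies in $\cK^3$, and~\eqref{eq:PQ} gives $\Theta_4 \Theta_3 [b] = [P (1 - Q) b] = [a]$. So $\Theta_4 \Theta_3$ is surjective. As both factors are injective, both are bijective.
\end{proof}

\subsection{The Lefschetz condition and comparison with de Rham cohomology} \label{sec:lefschetz}

\begin{defn} \label{defn:lefschetz}
For $j = 1,2$, let $N_j$ be the kernel of $\LB^j : \cE^{4-j} \to \cE^{4+j}$. We say that $\ph$ is \emph{Lefschetz} if $N_1 = N_2 = 0$.
\end{defn}

Put $T_1 = \iota_B$ on $\Omega^3$ and $T_2 = \iota_B \dd \iota_B$ on $\Omega^2$, so that $\LB^j = \dd T_j$ on $\cE^{4-j}$. Since $\iota_B$ is a derivation that vanishes on $6$-forms,
\begin{equation} \label{eq:symmetric}
\tilde \gamma \wedge T_1 \gamma = \gamma \wedge T_1 \tilde \gamma, \qquad \int_M \tilde \beta \wedge T_2 \beta = - \int_M \iota_B \tilde \beta \wedge \dd \iota_B \beta = \int_M \beta \wedge T_2 \tilde \beta.
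\end{equation}
Let $\st$, $\Delta$, and $\Pi$ be defined by any fixed Riemannian metric, not necessarily that of $\ph$, and set
\begin{equation} \label{eq:A}
A_j = \Pi \st T_j \Pi + (1 - \Pi) (1 + \Delta)^{(j-1)/2} \qquad \text{on } \Omega^{4-j}.
\end{equation}

\begin{lemma} \label{lemma:elliptic}
The operator $A_j$ is self-adjoint and elliptic of order $j-1$, with kernel $N_j$. The Lefschetz condition is open. If it holds, then for $j = 1,2$ the map $\LB^j : \cE^k \to \cE^{k+2j}$ is injective for $k \leq 4-j$ and surjective for $k \geq 4-j$.
\end{lemma}
\begin{proof}
Self-adjointness follows from~\eqref{eq:symmetric}. A form $\eta$ satisfies $\Pi \st \eta = 0$ if and only if it is closed, so $\ker A_j = N_j$. In the same way, $\sigma(\Pi) \st \eta = 0$ if and only if $\eta_W = 0$. For $s \in \Lambda^{3-j} W$, equation~\eqref{eq:iotaxi} gives
\begin{equation*}
\big( \sigma(T_j) (\xi \wedge s) \big)_W = i^{j-1} \omega^j \wedge s,
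\end{equation*}
which vanishes only if $s = 0$. Thus $A_j$ is elliptic, and openness follows from Lemma~\ref{lemma:analysis}(i).

Suppose that $\ph$ is Lefschetz, so that $A_j$ is invertible. Given $\dd \eta \in \cE^{4+j}$, solve $A_j a = \Pi \st \eta$. Then $a$ is exact and $T_j a - \eta$ is closed, so $\LB^j a = \dd \eta$. Hence $\LB : \cE^3 \to \cE^5$ and $\LB^2 : \cE^2 \to \cE^6$ are bijective. The second of these shows that $\LB$ is injective on $\cE^2$ and maps $\cE^4$ onto $\cE^6$. The remaining cases follow by composing the first with the maps of Lemma~\ref{lemma:low}(iii).
\end{proof}

\begin{prop} \label{prop:lefschetz}
Suppose that $\ph$ is Lefschetz.
\begin{enumerate}[(i)] \setlength\itemsep{-1mm}
\item For $k \leq 2$, the forms in $\cK^k$ are closed, and $\cK^k \to H^k_{\DR}$ is injective.
\item We have $\cJ^3 = 0$, and each class in $H^3_{\DR}$ has a unique representative in $\cK^3$.
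\item If $\dd \ps = 0$, then each class $[\beta] \in H^2_{\DR}$ with $[\beta] [\ps] = 0$ has a representative in $\cK^2$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:elliptic}, $\cK^k \cap \cE^k = 0$ for $k \leq 3$. Since $\dd \cK^k \subseteq \cK^{k+1} \cap \cE^{k+1}$, this gives (i) and the uniqueness in (ii). For existence, if $\gamma$ is a closed $3$-form then $\LB \gamma \in \cE^5 = \LB \cE^3$.

Next let $\alpha \in \Omega^1$ satisfy $\LB^2 \alpha = 0$. Then $\dd \alpha \in N_2 = 0$. So $\LB \alpha$ is exact, and it lies in $N_1 = 0$. Thus $\cJ^3 = 0$.

For (iii), we have $\beta \wedge \ps \in \cE^6 = \dd T_2 \cE^2$. By~\eqref{eq:iotatypes}, $T_2$ takes values in $\Omega^1 \wedge \ps$. Hence $\beta \wedge \ps = \dd (\alpha \wedge \ps) = \dd \alpha \wedge \ps$ for some $1$-form $\alpha$. The form $\beta - \dd \alpha$ is closed and of type $14$, so it is annihilated by both $\dd$ and $\iota_B$.
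\end{proof}

\begin{defn} \label{defn:faithful}
A $\G$-structure is \emph{faithful} if both maps in~\eqref{eq:zigzag} are quasi-isomorphisms, $H^k_{\ph} = \cK^k$ for $k \leq 3$, and $\dd$ vanishes on $H^k_{\ph}$ for $k \neq 3$.
\end{defn}

These three properties are proved for torsion-free structures in~\cite[Sections 3.2 and 4.1]{CKT}. The next theorem says exactly when they hold in general.

\begin{thm} \label{thm:criterion}
A $\G$-structure is faithful if and only if it is Lefschetz and every class in $H^1_{\DR}$ and $H^2_{\DR}$ has a representative in $\ker \LB$. In that case there are canonical injections $\cH^k \hookrightarrow H^k_{\ph}$ for all $k$, which preserve the Poincar\'e pairing and are bijective for $k \neq 3,4$.
\end{thm}
\begin{proof}
Suppose first that $\ph$ is Lefschetz and that the representatives exist. We claim that the complex $(\LB^j \Omega^{\bu}, \dd)$ is acyclic for $j = 1,2$. Let $a \in \Omega^k$ with $\dd \LB^j a = 0$.

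If $k < 4-j$, then $\dd a = 0$ by the injectivity in Lemma~\ref{lemma:elliptic}. Since $k \leq 2$, we can write $a = z + \dd c$ with $\LB z = 0$. Then $\LB^j a = \dd \LB^j c$.

If $k \geq 4-j$, then $\LB^j a$ is a closed form of degree at least $5$. Every class of complementary degree has a representative in $\ker \LB$, and so pairs trivially with $\LB^j a$ by~\eqref{eq:parts}. Thus $\LB^j a$ is exact. By the surjectivity in Lemma~\ref{lemma:elliptic}, it equals $\LB^j \dd c = \dd \LB^j c$ for some $c$. This proves the claim.

Up to shifts of degree, there are short exact sequences of complexes
\begin{equation*}
0 \to \cK^{\bu} \to \Omega^{\bu} \to \LB \Omega^{\bu} \to 0, \qquad 0 \to \cJ^{\bu} \to \LB \Omega^{\bu} \to \LB^2 \Omega^{\bu} \to 0.
\end{equation*}
The first shows that $\cK^{\bu} \to \Omega^{\bu}$ is a quasi-isomorphism. The second shows that $\cJ^{\bu}$ is acyclic, so $\cK^{\bu} \to H^{\bu}_{\ph}$ is one too. By Lemma~\ref{lemma:low} and Proposition~\ref{prop:lefschetz}, $H^k_{\ph} = \cK^k$ for $k \leq 3$, and $\dd$ vanishes on this space for $k \leq 2$. If $k \geq 4$ and $a \in \cK^k$, then $\int_M \dd a \wedge b = 0$ for all $b \in \cK^{6-k}$, because $b$ is closed. Hence $[\dd a] = 0$ by Theorem~\ref{thm:duality}. So $\ph$ is faithful.

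Conversely, let $\ph$ be faithful. As $\cK^{\bu} \to \Omega^{\bu}$ is a quasi-isomorphism, the representatives exist, and $\cK^k \cap \cE^k = \dd \cK^{k-1}$. The latter space is zero for $k \leq 3$, so $N_1 = 0$. If $\beta \in N_2$, then $\LB \beta$ is a closed element of $\cJ^4$. Since $\cJ^{\bu}$ is acyclic and $\cJ^3 = 0$, it vanishes. Thus $\beta \in \cK^2 \cap \cE^2 = 0$.

Finally, let $\ph$ be faithful and $h \in \cH^k$. For $k \leq 3$, send $h$ to the unique cohomologous form in $\cK^k$. For $k \geq 4$, Lemma~\ref{lemma:elliptic} gives $e \in \cE^{k-2}$ with $\LB^2 e = \LB h$, and we send $h$ to $[h - \LB e]$. This class does not depend on $e$. In both cases $h$ is changed by an exact form, so the Poincar\'e pairing is preserved and the maps are injective. They are bijective for $k \leq 2$ by Proposition~\ref{prop:lefschetz}(i), and then for $k \geq 5$ by duality.
\end{proof}

If $\LB h = 0$, as happens in the torsion-free case, then $h$ is sent to $[h]$. So these maps extend the injections of~\cite{CKT}.

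\subsection{Computation for generic $\G$-structures} \label{sec:generic}

Fix an orientation of $M$, and let $\cX$ be one of the following spaces of $\G$-structures inducing it:
\begin{enumerate}[(a)] \setlength\itemsep{-1mm}
\item all such structures;
\item the coclosed structures with a given class $[\ps] \in H^4_{\DR}$;
\item the closed structures with a given class $[\ph] \in H^3_{\DR}$.
\end{enumerate}
The dimensions of $\cK^1$, $\cK^2$, $N_1$, and $N_2$ are upper semicontinuous on $\cX$ by Lemma~\ref{lemma:analysis}(i). Let $\cX_0$ be the open set of points near which all four are constant. In any nonempty open set, a point that minimizes their sum belongs to $\cX_0$. Thus $\cX_0$ is dense.

Let $\ph \in \cX_0$. In cases (a) and (b) we vary it along the paths $\ps + t \chi$ with $\chi \in \cE^4$. In cases (a) and (c) we may use $\ph + t \rho$ with $\rho \in \cE^3$. These paths stay in $\cX_0$ for small $t$, so Lemma~\ref{lemma:analysis}(i) extends each element $u$ of one of the four kernels to a curve $u_t$ in the corresponding kernels. We write $\iota_t$ for the operator $\iota_B$ along the path, and use primes for derivatives at $t = 0$. In~\eqref{eq:A} we keep the metric of $\ph$ for all $t$.

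\begin{prop} \label{prop:K12}
Let $\ph \in \cX_0$. In case (b) we have $\cK^1 = 0$ and $\cK^2 \subseteq \Omega^2_{14}$. In cases (a) and (c) we have $\cK^1 = \cK^2 = 0$.
\end{prop}
\begin{proof}
Let $u \in \cK^k$ with $k = 1$ or $2$, and consider case (b). Differentiating $(\dd \iota_t + \iota_t \dd) u_t = 0$ gives $\dd \iota'_{\chi} u + \iota'_{\chi} \dd u = - \LB u'$. So the first order operator
\begin{equation*}
\chi \mapsto (1 - Q) (\dd \iota'_{\chi} u + \iota'_{\chi} \dd u)
\end{equation*}
vanishes on the image of $\Pi$. Taking symbols, $\xi \wedge \iota'_{\chi} u \in \omega \wedge \Lambda^k$ for all $\chi \in \xi \wedge \Lambda^3$. Equivalently, $(\iota'_{\chi} u)_W \in \omega \wedge \Lambda^{k-1} W$. Now apply parts (i) and (ii) of Proposition~\ref{prop:pointwise} at each point. In cases (a) and (c), argue in the same way with $\rho$ in place of $\chi$, and apply Proposition~\ref{prop:pointwise2}.
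\end{proof}

\begin{prop} \label{prop:N1}
In cases (a) and (b), every $\ph \in \cX_0$ has $N_1 = 0$.
\end{prop}
\begin{proof}
Let $\gamma \in N_1$ and $\chi \in \cE^4$. The forms $\gamma_t$ are exact and the forms $\iota_t \gamma_t$ are closed. Differentiating the equation $A_1 \gamma_t = 0$ along the path, and using $\gamma' \perp N_1$, gives
\begin{equation*}
\gamma' = R \chi, \qquad \text{where} \quad R \chi = - A_1^{-1} \Pi \st \iota'_{\chi} \gamma.
\end{equation*}
With $\gamma$ fixed, $R$ is a pseudodifferential operator of order $0$ in $\chi$. Its symbol takes values in $\xi \wedge \Lambda^2$ and satisfies $(\iota_B \sigma(R) \chi + \iota'_{\chi} \gamma)_W = 0$. By~\eqref{eq:iotaxi}, this says that $\sigma(R) \chi = \xi \wedge s(\chi)$, where $s(\chi)$ is defined as in Proposition~\ref{prop:pointwise}(iii) with $u = \gamma$.

Now differentiate the identity $\int_M \gamma \wedge \iota_t \gamma_t = 0$ twice. The symmetry~\eqref{eq:symmetric} holds for every $\iota_t$, and hence for $\iota'_{\chi}$. The term $\int_M \gamma \wedge \iota_B \gamma'' = \int_M \gamma'' \wedge \iota_B \gamma$ vanishes, since $\gamma''$ is exact and $\iota_B \gamma$ is closed. We are left with
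\begin{equation*}
\int_M \gamma \wedge \iota''_{\chi} \gamma + 2 \int_M R \chi \wedge \iota'_{\chi} \gamma = 0 \qquad \text{for all } \chi \in \cE^4.
\end{equation*}
The left side is $\langle S \chi, \chi \rangle_{L^2}$ for an operator $S$ of order $0$ with real symbol. By Lemma~\ref{lemma:analysis}(ii), at each point and for all $\chi \in \xi \wedge \Lambda^3$,
\begin{equation*}
0 = \gamma \wedge \iota''_{\chi} \gamma + 2 \xi \wedge s(\chi) \wedge \iota'_{\chi} \gamma = \gamma \wedge \iota''_{\chi} \gamma - 2 \xi \wedge \omega \wedge s(\chi)^2.
\end{equation*}
Proposition~\ref{prop:pointwise}(iii) gives $\pi_{27} \gamma = 0$. Then by~\eqref{eq:iotatypes},
\begin{equation*}
0 = \int_M \gamma \wedge \iota_B \gamma = 6 \| \pi_1 \gamma \|^2 + 3 \| \pi_7 \gamma \|^2,
\end{equation*}
so $\gamma = 0$.
\end{proof}

\begin{prop} \label{prop:N2}
In cases (a) and (b), every $\ph \in \cX_0$ has $N_2 = 0$.
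\end{prop}
\begin{proof}
We first show that $N_2 \subseteq \Omega^2_{14}$. Let $\beta \in N_2$ and $\chi \in \cE^4$, and put $z_t = \iota_t \beta_t$ and $z = z_0$. As before, $\beta' = R \chi$ and $z' = U \chi$, where now
\begin{equation*}
R \chi = - A_2^{-1} \Pi \st (\iota_B \dd \iota'_{\chi} \beta + \iota'_{\chi} \dd z), \qquad U \chi = \iota'_{\chi} \beta + \iota_B R \chi.
\end{equation*}
Both operators have order $0$. The term $\iota'_{\chi} \dd z$ contains no derivative of $\chi$, and so does not contribute to their symbols. Write $\sigma(R) \chi = \xi \wedge s$ with $s \in W$. By~\eqref{eq:iotaxi}, the definitions of $U$ and $R$ give, respectively,
\begin{equation*}
(\sigma(U) \chi)_W = (\iota'_{\chi} \beta)_W + \omega \wedge s, \qquad \omega \wedge (\sigma(U) \chi)_W = 0.
\end{equation*}
Thus $(\sigma(U) \chi)_W$ is the primitive part $m(\chi)$ of $(\iota'_{\chi} \beta)_W$.

The form $\beta_t$ is exact and $\iota_t \dd z_t$ is closed, so $\int_M z_t \wedge \dd z_t = 0$ by~\eqref{eq:symmetric}. Differentiating twice gives $\int_M z' \wedge \dd z' + \int_M z'' \wedge \dd z = 0$. Also $\int_M \iota_B \beta'' \wedge \dd z = - \int_M \beta'' \wedge T_2 \beta = 0$. Hence
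\begin{equation*}
\int_M U \chi \wedge \dd U \chi + \int_M (\iota''_{\chi} \beta + 2 \iota'_{\chi} R \chi) \wedge \dd z = 0 \qquad \text{for all } \chi \in \cE^4.
\end{equation*}
The first term is the quadratic form of the self-adjoint operator $U^* \st \dd U$, of order $1$. The second comes from an operator of order $0$. Lemma~\ref{lemma:analysis}(ii), applied to symbols of order $1$, gives $m(\chi_1) \wedge \xi \wedge m(\chi_2) = 0$ for all $\chi_1, \chi_2 \in \xi \wedge \Lambda^3$. By Proposition~\ref{prop:pointwise}(ii), $\beta \in \Omega^2_{14}$.

A closed form of type $14$ lies in $\cK^2$, so case (a) now follows from Proposition~\ref{prop:K12}. In case (b), take $\chi = \dd \ph$. What we have just proved applies at every point of $\cX_0$, so $\beta_t \wedge (\ps + t \, \dd \ph) = 0$ for small $t$. Thus $\beta' \wedge \ps + \beta \wedge \dd \ph = 0$. Write $\beta = \dd \alpha$ and $\beta' = \dd \tilde \alpha$. Using~\eqref{eq:identities}, Stokes's theorem, and $\dd \ps = 0$, we find
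\begin{equation*}
\| \beta \|^2 = - \int_M \beta \wedge \beta \wedge \ph = - \int_M \alpha \wedge \beta \wedge \dd \ph = \int_M \alpha \wedge \dd \tilde \alpha \wedge \ps = \int_M \tilde \alpha \wedge \beta \wedge \ps = 0. \qedhere
\end{equation*}
\end{proof}

\begin{thm} \label{thm:generic}
Let $M$ be a compact connected $7$-manifold, with no restriction on $b^1_M$.
\begin{enumerate}[(a)]
\item A generic $\G$-structure is Lefschetz, and has $H^k_{\ph} = 0$ for $k = 1,2,5,6$.
\item A generic coclosed structure with a given class $[\ps]$ is Lefschetz, and has
\begin{equation*}
H^1_{\ph} = H^6_{\ph} = 0, \qquad H^2_{\ph} \cong H^5_{\ph} \cong \ker \big( [\ps] \cdot : H^2_{\DR} \to H^6_{\DR} \big).
\end{equation*}
\item A generic closed structure with a given class $[\ph]$ has $H^k_{\ph} = 0$ for $k = 1,2,5,6$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\ph \in \cX_0$. The Lefschetz condition in (a) and (b) is given by Propositions~\ref{prop:N1} and~\ref{prop:N2}. By Theorem~\ref{thm:duality} and Lemma~\ref{lemma:low}(i), it remains to find $\cK^1$ and $\cK^2$. The vanishing statements are Proposition~\ref{prop:K12}. In case (b), Proposition~\ref{prop:lefschetz} shows that $\cK^2$ injects into $H^2_{\DR}$, with image containing the stated kernel. The image is contained in that kernel because $\cK^2 \subseteq \Omega^2_{14}$.
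\end{proof}

Upper semicontinuity turns part (b) into a bound that needs no genericity.

\begin{cor}
Every coclosed $\G$-structure on $M$ satisfies $\dim H^2_{\ph} = \dim H^5_{\ph} \geq b^2_M - b^1_M$.
\end{cor}

\subsection{Computation for nearly parallel $\G$-structures} \label{sec:nearly}

In this section $\dd \ph = \tau \ps$ for a constant $\tau \neq 0$. Such a structure is coclosed. Its metric is Einstein with positive scalar curvature~\cite{FKMS}, so $b^1_M = 0$. Let $\aut(\ph)$ be the space of vector fields that preserve $\ph$, or equivalently $\ps$. Let $\curl X = \st (\dd X \wedge \ps)$, so that $\pi_7 \dd X = \frac{1}{3} (\curl X) \hk \ph$ and $\dive \curl = 0$. The following lemma is known (compare~\cite[Section 2.1]{BO}), and we include a proof.

\begin{lemma} \label{lemma:instantons}
Every divergence-free vector field is a curl, and every class in $H^2_{\DR}$ has a unique representative in $\Omega^2_{14}$.
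\end{lemma}
\begin{proof}
If $\curl \alpha = 0$, then $\| \dd \alpha \|^2 = - \int_M \dd \alpha \wedge \dd \alpha \wedge \ph = - \tau \int_M \alpha \wedge \dd \alpha \wedge \ps = 0$. This proves uniqueness. Together with $b^1_M = 0$, it shows that the self-adjoint elliptic operator $(f, \alpha) \mapsto (\dd^* \alpha, \dd f + \curl \alpha)$ on $\Omega^0 \oplus \Omega^1$ has only the constants in its kernel. Hence every $X$ equals $\dd f + \curl \alpha$ for some $f$ and $\alpha$, and $f$ is constant if $\dive X = 0$. For a closed $2$-form $\beta$, apply this to $X = \st (\beta \wedge \ps)$ to get $(\beta - \dd \alpha) \wedge \ps = 0$.
\end{proof}

\begin{thm} \label{thm:nearly}
If $\dd \ph = \tau \ps$ with $\tau$ a nonzero constant, then $H^1_{\ph} = H^6_{\ph} = 0$ and
\begin{equation*}
H^2_{\ph} \cong H^5_{\ph} \cong H^2_{\DR} \oplus \aut(\ph) \oplus \{ X : \curl X = \tfrac{5}{2} \tau X \}.
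\end{equation*}
\end{thm}
\begin{proof}
For a vector field $X$, decompose $\mathcal L_X \ph = \dd (X \hk \ph) + \tau X \hk \ps$ into types as $u_1 + u_7 + u_{27}$. Then $u_1 = \frac{3}{7} (\dive X) \ph$. Write $u_7 = Z \hk \ps$. Wedging with $\ph$ and using~\eqref{eq:identities} gives
\begin{equation*}
4 \st Z = \dd \big( (X \hk \ph) \wedge \ph \big) - \tau (X \hk \ph) \wedge \ps + 4 \tau \st X = \st (2 \curl X + \tau X).
\end{equation*}
So $Z = \frac{1}{2} \curl X + \frac{1}{4} \tau X$. In particular $\curl = - \frac{1}{2} \tau$ on $\aut(\ph)$, as in~\cite{FKMS}.

Let $X \in \cK^1$. By~\eqref{eq:iotatypes}, $\dd (X \hk \ph) = (\curl X) \hk \ps$. Thus $Z = \curl X + \tau X$, and so $\curl X = - \frac{3}{2} \tau X$. It follows that $X \hk \ps$ is exact, whence $X \in \aut(\ph)$. The two values of the curl force $X = 0$.

The linearization of $\ph \mapsto \ps$ is $\st (\frac{4}{3} \pi_1 + \pi_7 - \pi_{27})$ by~\cite[Section 10.3]{Joyce}. Hence $\dd (X \hk \ps) = \mathcal L_X \ps = \st (\frac{4}{3} u_1 + u_7 - u_{27})$. Let $\beta$ be a $2$-form with $\pi_7 \beta = X \hk \ph$. By~\eqref{eq:iotatypes}, $\LB \beta = \iota_B \dd \beta - 3 \dd (X \hk \ps)$ vanishes if and only if
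\begin{equation*}
\dd \beta = \tfrac{2}{3} u_1 + u_7 + 3 u_{27}.
\end{equation*}
But $\dd \beta \wedge \ps = 3 \, \dd \st X = u_1 \wedge \ps$, so this equation forces $u_1 = 0$. Its right side is then $3 \mathcal L_X \ph - 2 Z \hk \ps$. Therefore
\begin{equation} \label{eq:nearly}
\beta \in \cK^2 \iff \dive X = 0 \ \text{ and } \ \dd (\beta - 3 X \hk \ph) = Y \hk \ps, \qquad \text{where } Y = \tfrac{5}{2} \tau X - \curl X.
\end{equation}
If this holds, then $Y \hk \ps$ is closed, so $Y \in \aut(\ph)$.

Conversely, suppose $Y \in \aut(\ph)$. Then $Y$ and $X$ are divergence-free, and $Y \hk \ps = - \tau^{-1} \dd (Y \hk \ph)$. By Lemma~\ref{lemma:instantons} there is a $1$-form $\alpha$ with $\pi_7 \dd \alpha = (\tau^{-1} Y - 2X) \hk \ph$. The form $\beta = (3X - \tau^{-1} Y) \hk \ph + \dd \alpha$ has $\pi_7 \beta = X \hk \ph$ and satisfies~\eqref{eq:nearly}.

So the image of the map $\beta \mapsto X$ on $\cK^2$ is the preimage of $\aut(\ph)$ under $\frac{5}{2} \tau - \curl$. This operator acts on $\aut(\ph)$ as $3 \tau$, so the preimage is $\aut(\ph) \oplus \ker (\curl - \frac{5}{2} \tau)$. By~\eqref{eq:nearly}, the kernel of $\beta \mapsto X$ consists of the closed forms of type $14$, and so is isomorphic to $H^2_{\DR}$ by Lemma~\ref{lemma:instantons}. Lemma~\ref{lemma:low}(i) and Theorem~\ref{thm:duality} complete the proof.
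\end{proof}

\subsection{The main theorem} \label{sec:mainthm}

\begin{thm} \label{thm:main}
Let $M$ be a compact connected spin $7$-manifold with $b^1_M = 0$. There is an open and dense set of coclosed $\G$-structures on $M$, containing every torsion-free structure and meeting every homotopy class of $\G$-structures, for which the following hold.
\begin{itemize} \setlength\itemsep{-1mm}
\item There is a canonical injection $\cH^k \hookrightarrow H^k_{\ph}$ in each degree.
\item It is bijective for $k \neq 3,4$, while $H^3_{\ph}$ and $H^4_{\ph}$ have infinite dimension.
\item The projected Hodge star identifies $H^k_{\ph}$ with $H^{7-k}_{\ph}$.
\item The maps~\eqref{eq:zigzag} are quasi-isomorphisms, and $\dd = 0$ on $H^k_{\ph}$ for $k \neq 3$.
\end{itemize}
\end{thm}
\begin{proof}
Take the set of coclosed Lefschetz structures. It is open by Lemma~\ref{lemma:elliptic}. By Theorem~\ref{thm:generic}(b) it is dense, even within each class $[\ps]$. Since $H^1_{\DR} = H^6_{\DR} = 0$, Proposition~\ref{prop:lefschetz}(iii) and Theorem~\ref{thm:criterion} show that it is exactly the set of faithful coclosed structures. In particular it contains the torsion-free ones, by~\cite{CKT}. The four statements follow from Theorems~\ref{thm:duality} and~\ref{thm:criterion}.

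By~\cite[Theorem 1.8]{CN1}, on a compact spin $7$-manifold the inclusion of the coclosed $\G$-structures into the nonempty space of all $\G$-structures is a homotopy equivalence. So each homotopy class contains a coclosed structure, and by density it contains a Lefschetz one.
\end{proof}

\begin{rmk} \label{rmk:sharp}
Theorem~\ref{thm:generic}(b) shows that the conclusion is false whenever $b^1_M > 0$. If $b^2_M > 0$, parts (a) and (c) show that it fails for generic structures and for generic closed structures, including those close to a torsion-free one. Finally, the standard structure on $S^7$ is nearly parallel with $\aut(\ph) = \mathfrak{spin}(7)$. Theorem~\ref{thm:nearly} gives $\dim H^2_{\ph} \geq 21$ although $b^2 = 0$. So the open set can be a proper subset of the coclosed structures.
\end{rmk}

\section{An application to `almost' formality} \label{sec:formality}

\subsection{Almost formal models} \label{sec:models}

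In~\cite{CKT}, a $7$-manifold is shown to be almost formal by joining its de Rham algebra, through quasi-isomorphisms, to an algebra whose only nonzero differential goes from degree $3$ to degree $4$. For $b^1_M = 0$, the existence of such an algebra is known without any geometric hypothesis~\cite{CN2, FKLS}. Theorem~\ref{thm:main} shows that the geometric model is available in the same generality, provided only that $M$ carries a $\G$-structure.

\begin{cor} \label{cor:almost-formal}
Every compact connected spin $7$-manifold with $b^1_M = 0$ has a coclosed $\G$-structure for which $(H^{\bu}_{\ph}, \dd)$ is an almost formal model of the de Rham algebra, with a nondegenerate Poincar\'e pairing.
\end{cor}

Consequently, when $b^1_M = 0$, no obstruction to torsion-free $\G$-structures can be deduced from the four properties in Theorem~\ref{thm:main} alone. This applies to invariants of the smooth manifold and of the homotopy class of $\ph$, as well as to the real homotopy type.

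\subsection{A topological obstruction when $b^1_M > 0$} \label{sec:obstruction}

When $b^1_M > 0$, faithfulness does restrict the topology, whatever the torsion.

\begin{thm} \label{thm:obstruction}
Suppose that $b^1_M > 0$.
\begin{enumerate}[(i)]
\item If $M$ has a faithful $\G$-structure, then $M$ is a fibre bundle over a torus of dimension $b^1_M$, and $M \times S^1$ admits a symplectic form.
\item If $b^2_M = 0$, then no $\G$-structure on $M$ satisfies $\dim H^k_{\ph} = b^k_M$ for both $k = 1$ and $k = 2$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The space $\cK^1$ consists of closed forms and maps isomorphically onto $H^1_{\DR}$. For $\alpha \in \cK^1$, the tensor $\nabla \alpha$ is symmetric and
\begin{equation*}
0 = \dd (\alpha \hk \ph) = \ell_{\ph} (\nabla \alpha) + \sum_i e^i \wedge (\alpha \hk \nabla_i \ph).
\end{equation*}
As $\ell_{\ph}$ is injective on symmetric tensors, $|\nabla \alpha| \leq C |\alpha|$ for some constant $C$. By Gr\"onwall's inequality along paths, a nonzero $\alpha \in \cK^1$ vanishes nowhere. A basis of $\cK^1$ with integral periods therefore defines a submersion from $M$ to a torus, which is a fibre bundle by Ehresmann's theorem. For $\alpha \neq 0$, the $2$-form $\iota_B \alpha + \alpha \wedge \dd \theta$ on $M \times S^1$ is closed, and its fourth power is $24 |\alpha|^4 \, \vol \wedge \dd \theta$. So it is symplectic.

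(ii) Otherwise $\cK^2 = 0$ and $\cK^1$ contains some $\alpha \neq 0$. Then $\dd \alpha \in \cK^2$ vanishes, and Lemma~\ref{lemma:low}(ii) gives $[\iota_B \alpha] \neq 0$ in $H^2_{\DR}$. This is a contradiction.
\end{proof}

For example, $S^1 \times S^6$ is spin and formal, but it has no faithful $\G$-structure.

\begin{rmk}
Theorem~\ref{thm:main} settles the existence of faithful structures when $b^1_M = 0$. When $b^1_M > 0$, Theorem~\ref{thm:criterion} still characterizes them, but we do not know which manifolds carry one. In particular, we do not know whether such a manifold must admit a torsion-free $\G$-structure.
\end{rmk}

\end{document}
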